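\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cube}[1]{\{\pm1\}^{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{A Pseudorandom Generator for Functions of $k$ Polynomial Threshold Functions with Seed Length $k+o(k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pseudorandom generator} (PRG) that fools every function of $k$ degree-$d$ \emph{polynomial threshold functions} (PTFs) over Gaussian space of dimension $n\ge k$ needs at least $\max\{k-1,\,d\log(n/d)\}$ random bits. Yao and Zhao gave an explicit PRG with error $\epsilon$ and seed length $\poly(k,d,1/\epsilon)\cdot\log n$, in which $k$ has exponent $5$. For every $\gamma>0$ we give an explicit PRG with seed length
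\[
\max\{k,\,O(d\log n)\}+O(k^{1-c}+d^{C}+\epsilon^{-\gamma}),
\]
where $c,C>0$ depend only on $\gamma$. The dependence on $k$ is optimal, including its leading constant, and the dependence on $n$ is optimal up to an absolute constant. A variant replaces $d^C+\epsilon^{-\gamma}$ by $(d\log(1/\epsilon))^{O(d)}$. We show that on a small random cube the signs of $k$ polynomials are described piecewise by $k+o(k)$ bits. This lets one string of that length be reused throughout the generator.
\end{abstract}

\section{Introduction}

A basic question of derandomization is how many random bits are needed to imitate a distribution, as far as a given family of tests can tell. Counting usually gives the answer, and the challenge is to reach it with an explicit \emph{pseudorandom generator} (PRG). Our target distribution is the standard Gaussian.

\begin{definition}
A random vector $X\in\R^n$ \emph{$\epsilon$-fools} $F:\R^n\to\{0,1\}$ if
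\[
\Bigl|\E[F(X)]-\E_{g\sim\mathcal N(0,1)^n}[F(g)]\Bigr|\le\epsilon .
\]
A map $G:\{0,1\}^s\to\R^n$ is a PRG for a family $\mathcal F$, with error $\epsilon$ and seed length $s$, if its output on a uniform seed $\epsilon$-fools every $F\in\mathcal F$.
\end{definition}

Write $\sign(x)=1$ if $x\ge0$ and $\sign(x)=0$ otherwise. A degree-$d$ \emph{polynomial threshold function} (PTF) is the sign of a real polynomial of degree at most $d$. Halfspaces are the case $d=1$. We study tests that combine many PTFs in an arbitrary way.

\begin{definition}
A \emph{function of $k$ degree-$d$ PTFs} is a function $F=f\circ\sign\p$, where $\p=(p_1,\dots,p_k)$ consists of polynomials of degree at most $d$, the sign is taken coordinatewise, and the \emph{outer function} $f:\{0,1\}^k\to\{0,1\}$ is arbitrary.
\end{definition}

Fooling this family means reproducing the joint law of any $k$ PTFs in total variation. The test sees only $k$ bits, so one may hope to pay one random bit for each PTF. We show that, asymptotically, an explicit generator can do so.

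\begin{table}[t]
\centering\small
\caption{PRGs for Functions of $k$ Threshold Functions over Gaussian Space}\label{tbl}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline\hline
Reference & Function family & Seed length\\ \hline
\cite{GOWZ10} & Monotone $f$, $d=1$ & $O((k\log(k/\epsilon)+\log n)\log(k/\epsilon))$\\
\cite{CDS19} & Any $f$, $d=1$ & $O(\log n)+\poly(k,1/\epsilon)$\\
\cite{DKN10} & Intersections, $d=2$ & $\poly(k,1/\epsilon)\log n$\\
\cite{YZ25} & Any $f$, any $d$ & $O(k^5d^{11}\epsilon^{-2}\log(kdn/\epsilon))$\\ \hline
This work & Any $f$, any $d$ & $\max\{k,O(d\log n)\}+O(k^{1-c}+d^C+\epsilon^{-\gamma})$\\
This work & Any $f$, any $d$ & $\max\{k,O(d\log n)\}+O(k^{1-c})+(d\log\frac1\epsilon)^{O(d)}$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Prior Work}

Table~\ref{tbl} lists the closest results. Gopalan, O'Donnell, Wu and Zuckerman \cite{GOWZ10} obtained a seed length nearly linear in $k$ for monotone functions of halfspaces. Chattopadhyay, De and Servedio \cite{CDS19} treated arbitrary functions of halfspaces, with polynomial dependence on $k$. Polylogarithmic dependence on $k$ is possible for special outer functions of halfspaces, such as intersections \cite{CDS19,OST22} and thresholds close to AND or OR \cite{QYZZ26}.

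For one Gaussian PTF, seed length $\poly(d/\epsilon)\log n$ is due to Kelley and Meka \cite{KM22} and to O'Donnell, Servedio, Tan and Kane \cite{OSTK21}. Kane obtained subpolynomial dependence on $1/\epsilon$ for fixed $d$ \cite{Kan14}, and polylogarithmic dependence for $d=2$ \cite{Kan15}. Diakonikolas and Kane \cite{DK26} recently showed that matching $\widetilde O(d^2/\epsilon^2)$ moments suffices.

Our starting point is the work of Yao and Zhao \cite{YZ25}, who extended the analysis of \cite{KM22} to arbitrary functions of $k$ degree-$d$ PTFs. We use their theorem on sums of bounded-independence Gaussians as a black box.

\subsection{Main Result}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
There are explicit PRGs that $\epsilon$-fool every function of $k$ degree-$d$ PTFs with each of the following seed lengths:
\begin{itemize}
\item[(a)] $\max\{k,O(d\log n)\}+k^{1-\Omega(1)}+\poly(d)+O(\epsilon^{-\gamma})$, for any constant $\gamma>0$;
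\item[(b)] $\max\{k,O(d\log n)\}+k^{1-\Omega(1)}+(d\log(1/\epsilon))^{O(d)}$.
\end{itemize}
\end{theorem}

Both terms in the maximum are necessary, by standard arguments.

\begin{fact}
If $n\ge k$ and $\epsilon<1/2$, any such PRG has seed length $s\ge\max\{k-1,\log\binom{n+d}{d}\}$.
\end{fact}
\begin{proof}
Let $p_i(x)=x_i$, and let $f$ accept exactly the sign patterns that the generator produces. Then $1-2^{s-k}\le\epsilon$. Next, if $2^s<\binom{n+d}{d}$, some nonzero $p$ of degree at most $d$ vanishes on all outputs. Both $\sign p$ and $\sign(-p)$ then accept every output, but their Gaussian expectations sum to $1$.
\end{proof}

For example, let $d$ be fixed, $k\le n\le2^{o(k)}$ and $\log(1/\epsilon)\le k^{o(1)}$. Then our seed length is $k+o(k)$, and $k-1$ is necessary. To our knowledge, a bound linear in $k$ is new even for halfspaces and constant error.

Theorem~\ref{thm:informal} falls short of the ideal bound $O(k+d\log n+\log(1/\epsilon))$ in its additive terms. In particular, we do not obtain $\poly(d)$ and $\mathrm{polylog}(1/\epsilon)$ together, and our exponent of $d$ is much larger than that of \cite{YZ25}. The proof has three components.

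\paragraph{(1) Many PTFs have short local descriptions.}
Restrict $p_1,\dots,p_k$ to a small pseudorandom cube. Usually few of them change sign, but the exceptions are too frequent for a hybrid argument. Moreover, a restricted polynomial of high degree has too many coefficients to list. In Section~\ref{sec:local} we show that, with very high probability, the cube splits into few pieces on which all nonconstant signs are described by $k^{1-\Omega(1)}$ bits in total. The constant signs cost at most $k$ more bits.

\paragraph{(2) Short descriptions allow randomness to be recycled.}
An extractor applied to one string $W$ of $k+o(k)$ bits fools all of these local tests at once. This idea comes from Nisan and Zuckerman \cite{NZ96}, in the form used by Impagliazzo, Meka and Zuckerman \cite{IMZ19}. In Section~\ref{sec:fool} we apply it along every axis of an array, to compress the seed of a wasteful generator.

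\paragraph{(3) Dimension reduction can use the same string.}
Whether $W$ is good depends on $f$, and not on $\p$. Hence $W$ can also drive an iterated dimension reduction in the style of \cite{KMN11,KM15}. This is done in Section~\ref{sec:dim}, and it explains the maximum in Theorem~\ref{thm:informal}.

\section{Preliminary}

\paragraph{Basic Notation.}
Logarithms are in base $2$, and $C$ denotes a sufficiently large constant. The letters $g,g'$ denote standard Gaussian vectors independent of everything else. Norms $\|\cdot\|_r$ of functions refer to Gaussian measure. Entrywise multiplication is written $\odot$. A generator is \emph{explicit} if it is computed in time polynomial in $n$, $k$, $1/\epsilon$ and its seed length. As in \cite{YZ25}, outputs are real and we allow real arithmetic.

\paragraph{Low-Degree Polynomials.}
We use hypercontractivity in the form $\|p\|_r\le(r-1)^{d/2}\|p\|_2$ for $r\ge2$ and $\deg p\le d$. We also use the following three estimates.

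\begin{lemma}\label{lem:poly}
Let $p:\R^n\to\R$ have degree at most $d$ and $\|p\|_2=1$.
\begin{itemize}
\item[(i)] \cite[Theorem 8]{CW01} $\Pr[|p(g)|\le\delta]=O(d\delta^{1/d})$.
\item[(ii)] \cite[Lemma 22]{Kan11b} If $\|x\|_\infty\le B$ with $B>1$, and $\|x-x'\|_\infty\le\delta<1$, then $|p(x)-p(x')|\le\delta n^{d/2}O(B)^d$.
\item[(iii)] (\cite[Lemma 7]{DK26}, sharpening \cite{KM22}) With probability $1-O(d/K)$, we have $\|\nabla^hp(g)\|\le K^h|p(g)|$ for all $h\ge1$. Here $\|\nabla^hp\|$ is the Euclidean norm of the tensor of ordered partial derivatives.
\end{itemize}
\end{lemma}

\paragraph{Bounded Independence and Designs.}
An \emph{$R$-design} is a random vector whose moments of degree at most $R$ are those of $g$. A \emph{$(\sigma,R)$-noisy design} is a vector $\sigma Y+\sqrt{1-\sigma^2}g$ with $Y$ an $R$-design. It is itself an $R$-design. Matrices are treated as vectors.

\begin{theorem}[{\cite[Theorem 3.1]{YZ25}}]\label{thm:YZ}
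Let $Y_1,\dots,Y_L$ be independent, each having $2dR$-wise independent standard Gaussian coordinates, and let $L\ge Ck^2d^3R^{15}/\epsilon^2$. Then $L^{-1/2}\sum_iY_i$ fools every function of $k$ degree-$d$ PTFs with error $O(\epsilon kd^3)+kdL2^{-\Omega(R)}$.
\end{theorem}

The next two lemmas are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:tree}
If $R\ge K\log(2dK)(C\log 2n)^d$, then an $(8^{-d},R)$-noisy design in $\R^n$ fools, with error $2^{-K}$, every decision tree of depth $K$ whose queries are degree-$d$ PTFs.
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $0<\sigma_0\le1/8$ and $\sigma=\sigma_0\sqrt{2/\pi}$. Let $E_1,\dots,E_n$ be disjoint sets of size at most $q$, and let $(\xi_e)$ be random signs indexed by their union. With independent standard Gaussians $G_e$, put
\[
X_i=\frac{\sigma}{\sqrt q}\sum_{e\in E_i}\xi_e+\sqrt{1-\frac{\sigma^2|E_i|}{q}}\,g_i,\qquad
Y_i=\frac1{\sqrt q}\sum_{e\in E_i}\xi_e|G_e|+\sqrt{1-\frac{|E_i|}{q}}\,g'_i .
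\]
Then $X$ is within total variation distance $O(n/\sqrt q)$ of $\sigma_0Y+\sqrt{1-\sigma_0^2}\,g$. If the signs are $R$-wise independent and uniform, then $Y$ is an $R$-design.
\end{lemma}

\paragraph{Counting and Point Location.}
We need three classical bounds.

\begin{fact}\label{fact:geo}
\begin{itemize}
\item[(i)] \cite{Bru90} A degree-$d$ PTF on $\cube b$ is determined by its $N=\sum_{i\le d}\binom bi$ Fourier coefficients of degree at most $d$. So for $b\ge2$ there are at most $2^{2bN}$ such functions.
\item[(ii)] \cite[Theorem 2]{War68} If $\deg P\le D$ and $D\ge1$, then $\{P\ne0\}\subseteq\R^i$ has at most $6(2D)^i$ connected components.
\item[(iii)] \cite{Mei93} The position of a point relative to $H\ge2$ fixed hyperplanes in $\R^N$, $N\ge2$, can be found by a decision tree of depth $N^{O(1)}\log H$ whose queries are halfspaces.
\end{itemize}
\end{fact}

\paragraph{Expanders and Extractors.}
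Part (ii) below is the sampling property of an extractor for min-entropy $2b$.

\begin{theorem}[\cite{GUV09}]\label{thm:GUV}
\begin{itemize}
\item[(i)] For $2\le K\le N$ there is an explicit bipartite graph with $N$ left vertices, left degree $P=O((\log N\log K)^2)$ and at most $P^2K^2$ right vertices, in which every left set $S$ with $|S|\le K$ has at least $\frac34P|S|$ neighbors.
\item[(ii)] For $w\ge2b$ and $\delta>0$ there are explicit maps $\Ext_W:\cube\ell\to\cube b$, indexed by $W\in\{0,1\}^w$, with $\ell=O(\log(w/\delta))$ and the following property. For each $\phi:\cube b\to\{0,1\}$, at most $2^{2b+1}$ strings $W$ satisfy $|\E[\phi\circ\Ext_W]-\E[\phi]|>\delta$, where inputs are uniform.
\end{itemize}
\end{theorem}

\section{Local Descriptions of Many PTFs}\label{sec:local}

In this section and the next, $t\ge\log k$ is an integer, and $2^{-t}$ is the error. Given constants $A\ge1$ and $c>0$, we assume that $k$ is sufficiently large and that we are in one of two regimes:
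\begin{itemize}
\item[(I)] $t\le A\log k$ and $d\log2n\le k^c$. Here we put $\sigma_0=1/8$.
\item[(II)] $(dt\log2n)^d\le k^c$. Here we put $\sigma_0=8^{-d}$.
\end{itemize}
Let $M=(M_0,\dots,M_b)\in\R^{n\times(b+1)}$ be a $(\sigma_0,k^{0.1})$-noisy design, and let $0<\tau\le k^{-1/4}$. We study the random cube
\begin{equation}\label{eq:cube}
X(u)=g+\tau\sum_{a=0}^bu_aM_a,\qquad u\in\cube b,\quad u_0=1 .
\end{equation}

\begin{definition}
A \emph{piece} is a triple $(B,J,h)$ with $B\subseteq\cube b$, $J\subseteq[k]$ and $h:\cube b\to\{0,1\}^J$. Fix a set $\D$ of pieces and a distribution $\mu$ on $\cube b$. A map $\Sigma:\cube b\to\{0,1\}^k$ is \emph{simple} if there are at most $4^t$ pieces $(B_l,J_l,h_l)\in\D$ with disjoint sets $B_l$, and strings $s_l\in\{0,1\}^{[k]\setminus J_l}$, such that
\[
\Pr_{u\sim\mu}\bigl[\exists l:\ u\in B_l\text{ and }\Sigma(u)=(h_l(u),s_l)\bigr]\ge1-2^{-t}.
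\]
\end{definition}

\begin{theorem}\label{thm:local}
For every $A\ge1$ there are $c_1,c>0$ for which the following holds. Let $b=\lfloor k^{c_1}\rfloor$ in regime (I) and $b=\lfloor k^{c_1/d}\rfloor$ in regime (II). Then $t^2\le b\le k^{0.001}$, and there is a set $\D$ of at most $2^{k^{1-c}}$ pieces, all with $|J|\le k^{1-c}$, with this property. For all $\p$, $\mu$, $\tau$ and every law of $M$ as above, the map $u\mapsto\sign\p(X(u))$ is simple with probability $1-O(2^{-t})$.
\end{theorem}

In both regimes we cut the cube using a random sample of the polynomials, as in Clarkson's method \cite{Cla87}. Sections~\ref{sec:cells} and~\ref{sec:cover} serve regime (I): they replace a polynomial of high degree locally by few polynomials of constant degree. Section~\ref{sec:count} serves regime (II). Section~\ref{sec:localproof} proves the theorem.

\subsection{Cells of Constant Degree}\label{sec:cells}

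The following lemma adapts cylindrical decomposition with holomorphic charts, as developed by Binyamini and Novikov \cite{BN19}. We need bounds that do not depend on the dimensions $n$ and $b$, so we give a full proof. A rational map has degree at most $\Lambda$ if its numerators and a common denominator do.

\begin{lemma}\label{lem:cells}
For every $j\ge1$ there is $C_j\ge1$ such that the following holds for every $e\ge1$ and all $\Lambda\ge\Lambda_0(j,e)$. Let $P(w,x)$ be a nonzero real polynomial on $\R^j\times\R^n$ of degree at most $\Lambda$. There is a nonzero real polynomial $\Delta(x)$ of degree at most $\Lambda^{C_j}$ with the property below.

Let $x(u)$ be a real rational map of degree at most $\Lambda$. Suppose that it is holomorphic, and that $\Delta(x(u))\ne0$, for $u\in\mathbb C^b$ with $\|u\|_\infty<\Lambda^{C_j}$. Then there are at most $\Lambda^{C_j}$ connected subsets of $\R^j\times[-1,1]^b$ such that:
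\begin{itemize}
\item each is cut out by $2j$ polynomial inequalities of degree $O_{j,e}(1)$;
\item $P(w,x(u))\ne0$ on each of them;
\item for every $u\in[-1,1]^b$, they cover $(w,u)$ for all but a $\Lambda^{-e}$ fraction of $w\in[-1,1]^j$.
\end{itemize}
\end{lemma}

\begin{proof}
Exponents written $O(1)$ depend only on $j$. Put $P_j=P$. Given $P_l(w_1,\dots,w_l,x)\ne0$, let $\widetilde P_l$ be the square-free part of $w_lP_l$. Let $P_{l-1}$ be the resultant, in $w_l$, of $\widetilde P_l$ and $\partial\widetilde P_l/\partial w_l$. This is a nonzero polynomial. Wherever it does not vanish, $\widetilde P_l$ has full degree and simple roots in $w_l$. Set $\Delta=P_0$. All these degrees are at most some $D=\Lambda^{O(1)}$. Put $\beta=\Lambda^{-e}/(jD)$, and fix an integer $e'=O_{j,e}(1)$ with $6\Lambda^{-e'}\le\beta/64$.

A \emph{chart} of level $l$ is a map $\Psi(\xi,u)$ with coordinates
\[
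\Psi_i=\phi_i(\xi_1,\dots,\xi_{i-1},u)+r_i\xi_i\qquad(1\le i\le l),
\]
where $r_i>0$ and $\phi_i$ is a real polynomial of degree at most $e'$. Its \emph{cell} is the set of points $(\Psi(\xi,u),u)$ with $(\xi,u)\in[-1,1]^{l+b}$. The cell is connected. Solving for $\xi$ shows that it is cut out by $2l$ inequalities of degree at most $(e')^l$. The chart is \emph{valid} if $P_l(\Psi(\xi,u),x(u))\ne0$ on the complex polydisc $\|\xi\|_\infty<2$, $\|u\|_\infty<U_l$. Here $U_0=\Lambda^{C_j}$ and $U_{l+1}=U_l/\Lambda^{O(1)}$, so that $U_j>1$ when $C_j$ is large.

By induction on $l$, we build $\Lambda^{O(1)}$ valid charts whose cells, for each $u$, miss at most an $lD\beta$ fraction of $[-1,1]^l$. Level $0$ is the hypothesis, and level $j$ is the conclusion. Fix a valid chart of level $l<j$. On its polydisc, the roots of $\widetilde P_{l+1}$ in $w_{l+1}$ are holomorphic functions $\theta_a$ that never coincide. One of them is identically zero.

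\paragraph{Differences of roots vary slowly.}
For $\xi^0\in[-1,1]^l$, let $\Omega(s)$ be the polydisc $\|\xi-\xi^0\|_\infty<s$, $\|u\|_\infty<sU_l$. Restrict a difference $\omega=\theta_a-\theta_{a'}$, $a\ne a'$, to an affine disc $|\zeta|<1$ in $\Omega(1)$ centered at $(\xi^0,0)$. Take the resultant in $w$ of $\widetilde P_{l+1}(w)$ and $\widetilde P_{l+1}(w+v)$, and clear denominators. This gives a nonzero polynomial in $(v,\zeta)$, of degree at most $\nu=\Lambda^{O(1)}$, that vanishes on the graph of $\omega$. So does one of its irreducible factors. Hence $\omega$ is constant or takes each value at most $\nu$ times.

In the second case, the image of a branch of $\ln\omega$ contains no disc of radius greater than $\pi\nu$. Bloch's theorem then gives $|(\ln\omega)'|=O(\nu)$ for $|\zeta|\le1/2$. Thus, for $s=1/(C\nu)$, the ratio of the values of $\omega$ at any two points of $\Omega(s)$ is within $1/10$ of $1$.

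\paragraph{The new charts.}
The function $\theta_{\bar a}(z)=\overline{\theta_a(\bar z)}$ is again a root, and $\vartheta_a=(\theta_a+\theta_{\bar a})/2$ is real at real points. Let $T_a$ be the Taylor polynomial of $\vartheta_a$ at $(\xi^0,0)$, of degree less than $e'$. Substitute $\xi=\xi^0+\frac{s}{2\Lambda}\xi'$, where $\xi^0$ ranges over a grid of $\Lambda^{O(1)}$ points for which the images of $\xi'\in[-1,1]^l$ cover $[-1,1]^l$. Put $U_{l+1}=sU_l/\Lambda$. Append the coordinate
\[
w=T_a+r(i+\xi_{l+1})
\]
for every root $a$, every power of two $r\in[\beta/16,1]$ and every integer $|i|\le17$. Keep those of these $\Lambda^{O(1)}$ charts that are valid.

\paragraph{Coverage.}
Take a point of the old cell and a grid box containing its parameter $\xi$. Mark values at this point by $*$. Let $w^*\in[-1,1]$ be at distance at least $\beta$ from every $\theta^*_{a'}$. This excludes a fraction at most $D\beta$ of $[-1,1]$. Let $\theta_a^*$ be the nearest root, at distance $\varrho$. Since $0$ is a root, $\varrho\le1$ and $|\theta_a^*|\le2$. By slow variation, $|\vartheta_a|\le3$ on $\Omega(s)$. Cauchy's estimates give $|T_a-\vartheta_a|\le6\Lambda^{-e'}\le\beta/64$ on $\Omega(s/\Lambda)$.

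Choose $r\in(\varrho/16,\varrho/8]$, and let $i$ be the integer nearest to $(w^*-T_a^*)/r$. The cell of this chart contains our point. Throughout the polydisc of the chart,
\[
|(w-\vartheta_a)-(w^*-\vartheta_a^*)|\le 2r+r/2+\beta/32\le3\varrho/8 .
\]
For any root $a'$, the function $\theta_{a'}-\vartheta_a$ is the average of two differences of roots. Both have modulus at most $2|w^*-\theta^*_{a'}|$ at the marked point. So this function stays within $|w^*-\theta_{a'}^*|/5$ of its marked value. As $\varrho\le|w^*-\theta^*_{a'}|$ and $3/8+1/5<1$, we get $w\ne\theta_{a'}$ throughout. The chart is therefore valid.
\end{proof}

\subsection{Covering a Random Cube}\label{sec:cover}

Call a subset of $\cube b$ \emph{$d_0$-basic} if it is an intersection of $d_0$ PTFs of degree $d_0$.

\begin{lemma}\label{lem:cover}
For every $A\ge1$ there is $C_A\ge1$ such that, for every $0<\gamma\le0.001/C_A$, some $d_0=d_0(A,\gamma)$ has the following property for large $k$. Let $\Lambda=k^\gamma$ and $b\le\Lambda$. Let $P\ne0$ have degree at most $\Lambda$, and let $\mu$ be a distribution on $\cube b$. With probability at least $1-k^{-A}$ over the cube \eqref{eq:cube}, there are at most $\Lambda^{C_A}$ sets that are $d_0$-basic and cover $\mu$-measure at least $1-k^{-A}$, and on each of which every real factor of $P$ has constant sign at $X(u)$.
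\end{lemma}

Applying Lemma~\ref{lem:cells} directly gives a failure probability of about $k^{-0.01}$. However, it succeeds on almost all of a random $j$-dimensional fiber at once, and it does so at every scale down to $k^{-0.01}$. We amplify this by a second-moment argument, in the spirit of Marstrand's projection theorem \cite{Mar54}.

\begin{proof}
Put $I=\lceil300A\rceil$, $j=\lceil400AI\rceil$ and $C_A=2C_j$.

\paragraph{Reparametrizing the cube.}
Let $\sin\alpha=\sqrt\tau$ and $\varepsilon=\tan(\alpha/2)\le k^{-1/8}$. Split $g$ as $x+\sqrt\tau\cos\alpha\sum_{a=0}^bM_a'$, with independent Gaussians $x$ and $M'_a$, where the $M_a'$ are standard. Then
\[
X(u)=x+\sqrt\tau\sum_{a=0}^b\Bigl(\frac{2\varepsilon u_a}{1+\varepsilon^2u_a^2}M_a+\frac{1-\varepsilon^2u_a^2}{1+\varepsilon^2u_a^2}M_a'\Bigr).
\]
After rescaling, we may write $X(u)=x+\varsigma Z\chi(u)$. Here $x$ is standard Gaussian, $Z=(M,M')$ is an independent $k^{0.1}$-design, and $\varsigma\le k^{-0.1}$. The map $\chi$ is rational of degree at most $2b$ and satisfies $\sum_i\chi_i^2=1$. For complex $\|u\|_\infty\le k^{0.1}$ it is holomorphic, with $|\chi_i|\le2$.

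Let $\mathcal E$ be the set of pairs $(x,Z)$ for which the required cover does not exist. Define
\[
\Xi(s)=\Pr[(x,Z)\in\mathcal E\text{ and }(x',Z)\in\mathcal E],
\]
where $x,x'$ are standard Gaussians with correlation $1-s^2$. By the Hermite expansion, $\Xi$ is nonincreasing on $[0,1]$. Also $\Xi(1)\ge\Pr[\mathcal E]^2$.

\paragraph{A random fiber.}
Fix $s\in[k^{-0.01},1]$. Let $y(w)=(2w,1-|w|^2)/(1+|w|^2)$, a unit vector in $\R^{j+1}$. With independent standard Gaussian $x_0,g'\in\R^n$ and $H\in\R^{n\times(j+1)}$, put
\[
x_1=\sqrt{1-s^2}\,x_0+\tfrac{s}{\sqrt2}g',\qquad x_w=x_1+\tfrac s{\sqrt2}Hy(w),\qquad \pi=\Pr_{w\in[-1,1]^j}[(x_w,Z)\in\mathcal E].
\]
For fixed $H$, apply Lemma~\ref{lem:cells}, with $4\Lambda$ in place of $\Lambda$, to
\[
(1+|w|^2)^{\deg P}\,P\bigl(x+\tfrac s{\sqrt2}Hy(w)\bigr).
\]
Choose $e$ so that $\Lambda^{-e}\le k^{-5A}$. We obtain $\Delta$ of degree at most $\Lambda^{C_A}\le k^{0.001}$. Suppose that
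\begin{equation}\label{eq:free}
\Delta(x_1+\varsigma Z\chi(u))\ne0\quad\text{for all complex }\|u\|_\infty\le k^{0.1}.
\end{equation}
For fixed $w$, the sections of the resulting cells are $d_0$-basic, with $d_0=O_{j,e}(1)$. Every real factor of $P$ has constant sign on them, since cells are connected. By Markov's inequality, they cover $\mu$-measure at least $1-k^{-A}$ for all but a $k^{-4A}$ fraction of $w$. So \eqref{eq:free} implies $\pi\le k^{-4A}$.

\paragraph{The probability of \eqref{eq:free}.}
Let $\phi(x)=\E\Delta(x+\varsigma g)$, a nonzero polynomial. Let $\mathcal B$ be the event that $\phi(x_1)=0$ or that $\|\nabla^h\phi(x_1)\|>k^{0.03h}|\phi(x_1)|$ for some $h\ge1$. This event does not involve $Z$. Lemma~\ref{lem:poly}(iii), applied in the variable $g'$, gives $\Pr[\mathcal B\mid x_0,H]\le k^{-0.01}$.

For real $u$, the vector $\chi(u)$ has unit length. So the Hermite expansion in the entries of $Z$ is
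\[
\Delta(x_1+\varsigma Z\chi(u))=\phi(x_1)+\sum_{h\ge1}\frac{\varsigma^h}{h!}\sum_{a\in[2b+2]^h}\chi_{a_1}(u)\cdots\chi_{a_h}(u)\,V_a(Z),
\]
where $V_a$ is the degree-$h$ Hermite part of $\langle\nabla^h\phi(x_1),Z_{a_1}\otimes\dots\otimes Z_{a_h}\rangle$. We have $\|V_a\|_2\le\sqrt{h!}\,\|\nabla^h\phi(x_1)\|$. The identity extends to complex $u$ by analyticity.

Fix an even constant $r\ge80A$. Since $Z$ is a $k^{0.1}$-design, $\E V_a(Z)^r$ has its Gaussian value. Outside $\mathcal B$, hypercontractivity therefore bounds the $L^r$ norm, over $Z$, of $\sup_u|\Delta(x_1+\varsigma Z\chi(u))/\phi(x_1)-1|$ by
\[
\sum_{h\ge1}\bigl(2(2b+2)\varsigma\sqrt r\,k^{0.03}\bigr)^h\le k^{-0.05}.
\]
Thus outside $\mathcal B$, condition \eqref{eq:free} fails with probability at most $k^{-4A}$. Hence $\E[\pi\mathbf 1_{\overline{\mathcal B}}]\le2k^{-4A}$.

\paragraph{Amplification.}
Split $\pi$ according to $\mathcal B$ and apply Cauchy--Schwarz:
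\[
\Xi(s)=\E\bigl[\E[\pi\mid x_0,Z]^2\bigr]\le2k^{-0.01}\E[\pi^2]+4k^{-4A}.
\]
The correlation of $x_w$ and $x_{w'}$ is $1-s^2|y(w)-y(w')|^2/4$. The map $y$ is bi-Lipschitz on $[-1,1]^j$. So, with $\lambda=k^{-0.01/I}$,
\[
\E[\pi^2]=\E_{w,w'}\Xi\bigl(s|y(w)-y(w')|/2\bigr)\le\Xi(\lambda s)+O_j(\lambda^j).
\]
Since $\lambda^j\le k^{-4A}$, we obtain $\Xi(s)\le2k^{-0.01}\Xi(\lambda s)+O_A(k^{-4A})$. Applying this for $s=1,\lambda,\dots,\lambda^{I-1}$ gives $\Pr[\mathcal E]^2\le\Xi(1)=O_A(k^{-3A})\le k^{-2A}$.
\end{proof}

\subsection{Counting Sign Patterns}\label{sec:count}

The next lemma concerns a truly Gaussian cube. It is a multiparameter form of Kane's rotation argument for noise sensitivity \cite{Kan11a}.

\begin{lemma}\label{lem:count}
Suppose that $M$ in \eqref{eq:cube} is standard Gaussian and that $4db^{5/2}K\tau\le1$. For any $K$ polynomials of degree at most $d$, the expected number of sign patterns on $\{X(u):u\in\cube b\}$ is at most $17$.
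\end{lemma}

\begin{proof}
Discard zero polynomials. Put $x(\theta)=b^{-1/2}\sum_{a=1}^b(G_a\cos\theta_a+G_a'\sin\theta_a)$, with independent standard Gaussian vectors $G_a,G'_a$. This process is stationary. Up to scaling, $(X(u))_u$ has the law of $(x(\alpha u))_u$ for some $0<\alpha\le\tau\sqrt b$.

Substitute $\xi_a=\tan(\theta_a/2)$ and clear denominators in the product of our polynomials. This gives a polynomial $P(\xi)$ of degree at most $D=2dbK$. Let $m=\lfloor\pi/(2\alpha)\rfloor\ge2Db$. Cut each $\xi$-axis at $m-1$ points into $m$ closed intervals, each containing the image of an arc of length $2\alpha$. Each of the $m^b$ boxes then contains a translate, in $\theta$, of $\alpha\cube b$. Almost surely $P\ne0$ on all these translates. Write $b_0$ for the number of connected components, and let $\mathcal U=\{P\ne0\}$. By stationarity, it suffices to bound the average of $b_0(\mathcal U\cap Q)$ over the boxes $Q$.

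Suppose that parallel hyperplanes cut a semialgebraic set $\mathcal V$ into closed slabs. Form a graph whose vertices are the components in the slabs and whose edges are the components in the hyperplanes. This graph has at most $b_0(\mathcal V)$ components, so
\[
\sum_{\text{slabs }S}b_0(\mathcal V\cap S)\le b_0(\mathcal V)+\sum_{\text{hyperplanes }H}b_0(\mathcal V\cap H).
\]
Apply this to one coordinate after another. It bounds $\sum_Qb_0(\mathcal U\cap Q)$ by the corresponding sum over all flats obtained by fixing some coordinates at cut points. By Fact~\ref{fact:geo}(ii), that sum is at most
\[
\sum_{i=0}^b\binom bi(m-1)^{b-i}\,6(2D)^i\le6(m+2D)^b\le6e\,m^b.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:localproof}

\begin{proof}
Replace any zero polynomial by $1$. In each regime we draw a multiset $S$ of $r$ uniform indices from $[k]$, independently of the cube. It is used only in the analysis. We take $c_1$ small, and then $c$ much smaller.

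\paragraph{Regime (I).}
Use Lemma~\ref{lem:cover} with $A+2$, and write $C=C_{A+2}$. Put
\[
\Lambda_2=k^{0.001/C},\qquad\Lambda_1=\Lambda_2^{1/(8C)},\qquad\eta=\Lambda_2^{-1/2},\qquad r=\lceil2\Lambda_1/\eta\rceil .
\]
Let $d_0$ work for both $\Lambda_1$ and $\Lambda_2$. We may assume $b,d\le\Lambda_1$. By Fact~\ref{fact:geo}(i), for small $c_1$ there are at most $2^{\Lambda_1}$ basic sets.

Apply the lemma with $\Lambda_2$ to $\prod_{i\in S}p_i$, whose degree is at most $rd\le\Lambda_2$. Apply it with $\Lambda_1$ to each $p_i$. With probability at least $1-2^{-t}$ all $k+1$ covers exist, and their common part has $\mu$-measure at least $1-2^{-t}$.

For a fixed cube, consider the basic sets on which more than $\eta k$ of the signs are nonconstant. Except with probability $2^{\Lambda_1}e^{-\eta r}\le2^{-t}$, each of them has a nonconstant sign indexed by $S$. In that case none of them occurs in the first cover.

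Order the sets of the first cover. Each gives a piece as follows. Let $B$ be the set minus its predecessors, and let $J$ index the signs that are nonconstant on the set. For $i\in J$, let $h_i$ be the indicator of the union of those sets in the cover for $p_i$ on which $p_i\ge0$. These pieces show that the sign map is simple. Let $\D$ consist of all pieces of this form. Each is specified by
\[
O\bigl(\Lambda_2^C\Lambda_1+\eta k(\log k+\Lambda_1^{C+1})\bigr)\le k\Lambda_2^{-1/5}
\]
bits, as required.

\paragraph{Regime (II).}
Here $b\ge(dt)^2$ and $N=\sum_{i\le d}\binom bi\le k^{2c_1}$. Put $\eta=k^{-0.05}$, $r=\lceil3b/\eta\rceil$ and $\delta=2^{-5db}$. By Lemma~\ref{lem:tree}, $M$ fools PTF decision trees of depth $K_0=\lceil k^{0.08}\rceil$ with error $2^{-K_0}$. We use this with $g$ fixed, and then average over $g$.

Scale each $p_i$ so that $\E p_i(X(u))^2=1$ when $M$ is Gaussian. Lemma~\ref{lem:poly}(i), Markov's inequality and a union bound show that, with probability at least $1-2^{-t}$,
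\begin{equation}\label{eq:range}
\delta<|p_i(X(u))|<1/\delta\quad\text{for all }i\text{ and }u .
\end{equation}
Let $\Theta$ consist of the numbers $\pm\delta(1+\frac1{2N})^e$, $e=0,1,\dots$, up to the first pair of modulus above $1/\delta$. Then $|\Theta|=O(Ndb)$. The $i$th \emph{label} of $u$ is $(\sign(p_i(X(u))-\theta))_{\theta\in\Theta}$. Partition $\cube b$ into classes according to the labels indexed by $S$.

For Gaussian $M$, Lemma~\ref{lem:count} applies with $K=r|\Theta|\le k^{0.06}$. So there are at most $4^t$ classes, except with probability $17\cdot4^{-t}$. To transfer this bound, view $p_i(X(u))$ as a multilinear polynomial in $u$. Its $N$ coefficients have degree at most $d$ in $M$. Its labels are determined by the position of the coefficient vector relative to $|\Theta|2^b$ hyperplanes. By Fact~\ref{fact:geo}(iii), a PTF tree of depth $rbN^{O(1)}\le K_0$ computes the number of classes. So the bound holds for our $M$, with additional error $2^{-K_0}$.

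Except with probability $4^be^{-\eta r}\le2^{-t}$ over $S$, any two points in the same class differ in at most $\eta k$ labels. We claim that then at most $N\eta k$ signs are nonconstant on a class $B$. Let $v(u)\in\R^N$ list the multilinear monomials of degree at most $d$. Among the vectors $v(u)$ with $u\in B$, choose a basis $v(u^1),\dots,v(u^{N'})$ of their span that has maximum volume (a barycentric spanner \cite{AK08}). By Cramer's rule, every $u\in B$ has $v(u)=\sum_la_lv(u^l)$ with $|a_l|\le1$. The constant monomial gives $\sum_la_l=1$. For all but $N\eta k$ indices $i$, the points $u^l$ share their $i$th label. For those $i$, \eqref{eq:range} gives
\[
|p_i(X(u))-p_i(X(u^1))|\le\sum_l|p_i(X(u^l))-p_i(X(u^1))|\le\tfrac12|p_i(X(u^1))|,
\]
which proves the claim.

Let $\D$ consist of the pieces in which $B$ is an intersection of $2r$ degree-$d$ PTFs, $|J|\le N\eta k$, and each $h_i$ is a degree-$d$ PTF. The classes show that the sign map is simple. By Fact~\ref{fact:geo}(i), $\log|\D|=O(rbN+\eta kbN^2)\le k^{0.96}$.
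\end{proof}

\section{Fooling the Functions of PTFs via Recycled Randomness}\label{sec:fool}

Say that $f:\{0,1\}^k\to\{0,1\}$ has \emph{width} $\kappa$ if, for every $J\subseteq[k]$, fixing the variables outside $J$ yields at most $2^{\kappa+4|J|}$ different functions. Every $f$ has width $k$.

\begin{theorem}\label{thm:core}
For every $A\ge1$ there is $c>0$ such that the following holds in both regimes, for $1\le\kappa\le k$. There is a map $G(W,v)\in\R^n$, computable in time $\poly(n,2^t)$, with $|W|\le\kappa+k^{1-c}$ and $|v|\le k^{3/4}$. For every $f$ of width $\kappa$, all but a $2^{-t}$ fraction of the strings $W$ have this property: $G(W,\cdot)$ fools $f\circ\sign\p$ with error $2^{-t}$, simultaneously for all tuples $\p$ of degree at most $d$.
\end{theorem}

Throughout this section, set
\[
\sigma=\sigma_0\sqrt{2/\pi},\qquad\rho=\sqrt{1-\sigma^2},\qquad L=\lceil4\sqrt k\rceil,\qquad t'=50t,\qquad q=n^22^{4t'}.
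\]
Take $b$ and $\D$ from Theorem~\ref{thm:local}, applied with $t'$ and $50A$. Write $c'$ for the constant $c$ of that theorem, and take our $c$ much smaller than $c'$.

Section~\ref{sec:source} builds a source that works in the presence of Gaussian noise but has a long seed. Section~\ref{sec:step} compresses that seed, and Section~\ref{sec:coreproof} removes the noise.

\subsection{A Local Source}\label{sec:source}

A map $\xi:\cube{P\times m}\to\cube{n\times q}$ is \emph{local} if each output entry depends on at most one bit in each of the $P$ input rows. Given inputs $z^1,\dots,z^L$ and \emph{masks} $\zeta^1,\dots,\zeta^L\in\cube{n\times q}$, define
\begin{equation}\label{eq:S}
S=\frac1{\sqrt{qL}}\sum_{l=1}^L\bigl(\zeta^l\odot\xi(z^l)\bigr)\mathbf 1\in\R^n,
\end{equation}
where $\mathbf 1\in\R^q$ is the all-ones vector.

\begin{lemma}\label{lem:source}
There is an explicit local map with $P\le k^{0.05}$, with $m=2^{40t}$ in regime (I) and $m\le k^5$ in regime (II), such that the following holds. For any fixed masks and independent uniform $z^l$, the vector $\sigma S+\rho g$ fools every function of $k$ degree-$d$ PTFs with error $2^{-3t}$.
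\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signs}, at a cost of $O(2^{-2t'})$ we may replace $\sigma S+\rho g$ by $\sigma_0Y+\sqrt{1-\sigma_0^2}g$. Here $Y$ is obtained from $S$ by giving every sign an independent Gaussian magnitude.

In regime (I), split the output into $m$ blocks of size $n\times(q/m)$. Use column $a$ of the input to fill block $a$ with $2dR$-wise independent signs, where $R=Ct$. This needs $P=O(dt\log(nq))$ rows. Apply Theorem~\ref{thm:YZ} in dimension $nq/m$, with $\epsilon=2^{-8t}$ and $64Lm$ summands. Of these, $Lm$ are the masked blocks with their magnitudes, and the rest are truly Gaussian. Taking normalized row sums gives $\sigma_0Y+\sqrt{1-\sigma_0^2}g$, and the error is $O(2^{-4t})$.

In regime (II), we use Siegel's construction \cite{Sie04}. Take the graph of Theorem~\ref{thm:GUV}(i) with $N=nq$ and $K=k^2$. Put $\xi_e(z)=\prod_{y\le P}z_{y,\Gamma(e,y)}$, where $\Gamma(e,y)$ is the $y$th neighbor of $e$. Every nonempty set of at most $k^2$ entries sends exactly one edge to some right vertex. So the product of those entries is unbiased, and the signs are $k^2$-wise independent. Now apply Lemma~\ref{lem:tree} with depth $k$.
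\end{proof}

\subsection{A Single Step in the Hybrids}\label{sec:step}

Take $\Ext_W$ from Theorem~\ref{thm:GUV}(ii), with $w=\lfloor\kappa+k^{1-c}\rfloor$ and $\delta=2^{-3t'}$. Then $\ell=O(t)\le b$. Call $W$ \emph{good for $f$} if $\Ext_W$ has error at most $\delta$ on every test
\begin{equation}\label{eq:test}
u\mapsto\mathbf 1_B(u)\,f(h(u),s),\qquad(B,J,h)\in\D,\quad s\in\{0,1\}^{[k]\setminus J}.
\end{equation}
If $f$ has width $\kappa$, there are at most $2^{\kappa+5k^{1-c'}}$ such tests. So all but a $2^{-t-1}$ fraction of the strings $W$ are good for $f$. The definition does not involve $\p$.

Let $I=\lceil\log m/\log b\rceil$. We \emph{expand} an $I$-dimensional sign array of side $\ell$ to one of side $b$ in $I$ rounds. Round $i$ applies $\Ext_W$ to every line in direction $i$. Let $S_W$ be the vector \eqref{eq:S} sampled as follows:
\begin{itemize}
\item each row of each $z^l$ consists of the first $m$ entries of the expansion of a fresh uniform array;
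\item each mask is a fresh array of $\lceil k^{0.1}\rceil$-wise independent uniform signs.
\end{itemize}
We have $I=O_A(1)$ in regime (I) and $I=O_A(d)$ in regime (II), so $\ell^I\le k^{0.05}$ in both. Hence the number of random bits used by $S_W$ is
\[
L\bigl(P\ell^I+O(k^{0.1}\log(nq))\bigr)\le k^{0.65}.
\]

\begin{lemma}\label{lem:step}
If $W$ is good for $f$, then $\sigma S_W+\rho g$ fools $f\circ\sign\p$ with error $2\cdot2^{-3t}$, for every $\p$.
\end{lemma}

\begin{proof}
We compare with the uniform inputs of Lemma~\ref{lem:source}. In the $i$th hybrid, every row is produced from a uniform array, with its first $i$ sides $b$ and its other sides $\ell$, by rounds $i+1,\dots,I$. Hybrid $I$ gives uniform inputs, and hybrid $0$ gives $S_W$. To pass from hybrid $i$ to hybrid $i-1$, we switch the lines in direction $i$, one at a time, from uniform strings to outputs of $\Ext_W$ on fresh seeds. There are at most $LPIb^I\le2^{41t}$ switches in all. So it suffices to show that each costs $O(2^{-t'})$.

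Let $u\in\cube b$ be the line being switched, and suppose that it feeds row $y$ of $z^l$. Fix all randomness except $u$, the mask $\zeta^l$ and the Gaussian noise. Later rounds act in other directions, so each bit of row $y$ depends on at most one $u_a$. By locality, so does each entry of $\xi(z^l)$. The entries therefore fall into sets $E_0,\dots,E_b$, where entry $e\in E_a$ equals $\omega_eu_a$ for a fixed sign $\omega_e$, and $u_0=1$.

Let $E_{a,i}$ be the part of $E_a$ in output row $i$. With fresh standard Gaussians $g_{a,i}$, define
\[
(M_a)_i=\frac\sigma{\sqrt q}\sum_{e\in E_{a,i}}\omega_e\zeta^l_e+\sqrt{1-\frac{\sigma^2|E_{a,i}|}q}\,g_{a,i}.
\]
Since $\sum_a|E_{a,i}|=q$, for each $u$ the vector $\sigma S+\rho g$ has the law of
\[
x_0+\lambda g+\frac1{\sqrt L}\sum_{a=0}^bu_aM_a,\qquad\lambda^2=\rho^2-\frac{b+1-\sigma^2}{L}\ge\frac14 ,
\]
where $x_0$ is fixed. After an affine change of variables in $\p$, this is the cube \eqref{eq:cube} with $\tau=1/(\lambda\sqrt L)\le k^{-1/4}$. By Lemma~\ref{lem:signs}, $M$ is within total variation distance $O(2^{-t'})$ of a $(\sigma_0,k^{0.1})$-noisy design. It is independent of $u$.

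Let $\mu$ be the average of the two laws of $u$. By Theorem~\ref{thm:local}, the sign map is simple, with parameter $t'$, with probability $1-O(2^{-t'})$. When it is, $f(\sign\p(X(u)))$ agrees with a sum of at most $4^{t'}$ disjointly supported tests \eqref{eq:test}, except with probability $2\cdot2^{-t'}$ under either law. Since $W$ is good, the two expectations then differ by at most $4^{t'}\delta+4\cdot2^{-t'}=O(2^{-t'})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}\label{sec:coreproof}

\begin{proof}
We use a geometrically weighted sum, as in \cite{Kan14}. Let $T=\lceil k^{0.05}\rceil$, and let $v$ hold the seeds of independent copies $S^{(0)},\dots,S^{(T-1)}$ of $S_W$. Then $|v|\le k^{3/4}$. Define
\[
G(W,v)=\sigma\sum_{i<T}\rho^iS^{(i)}.
\]
Suppose that $W$ is good for $f$ and for the AND of two variables, which has width $1$. This excludes at most a $2^{-t}$ fraction of the strings.

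Consider the hybrids $\sigma\sum_{i<h}\rho^iS^{(i)}+\rho^hg$ for $0\le h\le T$. Fixing the first $h$ copies changes $\p$ by an affine substitution and leaves the outer function unchanged. So by Lemma~\ref{lem:step}, the vector $G'=G+\rho^Tg$ fools all tests with either outer function, with error $2T2^{-3t}$.

It remains to drop $\rho^Tg$. Normalize each nonzero $p_i$ so that $\|p_i\|_2=1$, and put $\beta=(2^{-3t}/d)^d$. The event $|p_i|\le\beta$ is an AND of two PTFs. So Lemma~\ref{lem:poly}(i) gives $\Pr[|p_i(G')|\le\beta]=O(T2^{-3t})$. We have $\|G\|_\infty\le T\sqrt{qL}$, and $\|g\|_\infty\le n2^t$ except with probability $2^{-2t}$. In that case Lemma~\ref{lem:poly}(ii) gives
\[
|p_i(G)-p_i(G')|\le\rho^T\,n2^t\,n^{d/2}\,O(T\sqrt{qL})^d<\beta,
\]
because $\sigma^{-2}d\log q\le k^{O(c)}$ is much smaller than $T$. The total error is $O(kT2^{-3t})+2^{-2t}\le2^{-t}$.
\end{proof}

\section{Dimension Reduction}\label{sec:dim}

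Theorem~\ref{thm:core} requires $\log n$ to be small compared with $k$. To reduce $n$, we use the substitution $x=Mz$ with $z$ on a sphere. Ghazi, Kamath and Raghavendra \cite{GKR18} studied it for Gaussian $M$. We first show that $O(d)$ moments of $M$ suffice.

\begin{lemma}\label{lem:dim}
Let $M\in\R^{n\times m}$ be a $4d$-design with $m\ge2^{Cd}$, and let $z$ be an independent uniform unit vector in $\R^m$. Then $Mz$ fools every function of $k$ degree-$d$ PTFs with error $O(k^2d\,m^{-1/(8d)})$.
\end{lemma}

\begin{proof}
We may assume $\|p_i\|_2=1$. Put $\delta=m^{-1/8}$. Let $\psi=\phi\circ\p$, where $\phi$ is smooth and bounded, with first and second partial derivatives $O(\delta^{-2})$. Put $\Pi=M(\mathrm{Id}-zz^{\top})M^{\top}/(m-1)$. The spherical Laplacian of $z\mapsto h(Mz)$ has mean zero. So for smooth $h$,
\[
\E_z\bigl[\langle\Pi,\nabla^2h(Mz)\rangle-\langle Mz,\nabla h(Mz)\rangle\bigr]=0 .
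\]
Apply this to the Ornstein--Uhlenbeck evolution of $\psi$, whose generator is $\operatorname{tr}\nabla^2-x\cdot\nabla$, and integrate over time. With $x_s=e^{-s}Mz+\sqrt{1-e^{-2s}}g$, we get
\[
\E\psi(Mz)-\E\psi(g)=\int_0^\infty e^{-2s}\,\E\langle\Pi-\mathrm{Id},\nabla^2\psi(x_s)\rangle\,ds .
\]
The Hessian $\nabla^2\psi$ is a combination, with coefficients $O(\delta^{-2})$, of the matrices $B=\nabla^2p_i$ and $B=\nabla p_i\nabla p_j^\top$. Each $\langle\Pi-\mathrm{Id},B(x_s)\rangle^2$ has degree at most $4d$ in $M$, so its mean can be computed for Gaussian $M$. Then $\Pi$ is a normalized Wishart matrix independent of $x_s$. The mean is thus at most $\frac2{m-1}\E\|B(g)\|_F^2\le2^{O(d)}/m$, by hypercontractivity. Hence
\[
|\E\psi(Mz)-\E\psi(g)|\le2^{O(d)}k^2m^{-1/4}\le k^2m^{-1/8}.
\]
Take $\phi$ to be the multilinear extension of $f$, composed with smooth steps that equal $\sign$ outside $[-\delta,\delta]$. Then $\psi=F$ unless some $|p_i|\le\delta$. Apply the last bound, with $k=1$, to a bump function of $p_i/\delta$. Together with Lemma~\ref{lem:poly}(i), it shows that each such event has probability $O(d\delta^{1/d})$ under both distributions.
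\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
For all $n,k,d\ge1$ and $0<\epsilon\le1/4$, there are explicit PRGs that $\epsilon$-fool every function of $k$ degree-$d$ PTFs over $\mathcal N(0,1)^n$, with the following seed lengths. Here $C_0$ is an absolute constant.
\begin{itemize}
\item[(a)] For every $\gamma>0$, with $c,C>0$ depending only on $\gamma$:
\[
\max\{k,\,C_0d\log n\}+C\bigl(k^{1-c}+d^C+\epsilon^{-\gamma}\bigr).
\]
\item[(b)] With absolute constants $c,C>0$:
\[
\max\{k,\,C_0d\log n\}+Ck^{1-c}+(d\log(1/\epsilon))^{Cd}.
\]
\end{itemize}
If only symmetric outer functions are to be fooled, the maximum can be replaced by $C_0d\log n$.
\end{theorem}

\begin{proof}
Put $n_0=n$ and $n_{i+1}=\lceil\sqrt{n_i}\rceil$. Stop at the first $h$ with $n_h\le(kd/\epsilon)^{C_1d}$, where $C_1$ is a large absolute constant. If $h=0$, omit the reduction below and output $G(W,v)$ itself.

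\paragraph{Sampling the matrices.}
For $1\le i\le h$, let $M_i\in\R^{n_{i-1}\times n_i}$ be independent matrices with entries $Q(U_e)$. Here the $U_e$ are $8d$-wise independent and uniform in $[0,1]$, and $Q$ is the quantile function of the Gauss--Hermite quadrature with $4d+1$ nodes. Each $M_i$ is an $8d$-design. Since $Q$ has only $4d$ jumps, truncating every $U_e$ to $O(\log n_{i-1})$ bits changes $M_i$ with probability at most $1/n_{i-1}$. These probabilities sum to at most $\epsilon/20$. The truncated matrices use $\sum_iO(d\log n_{i-1})\le C_0d\log n$ random bits in total.

\paragraph{Making the test homogeneous.}
For $y\ne0$, write $|y|^dp_i(M_1y/|y|)=a_i(y)+b_i(y)|y|$, where $a_i$ and $b_i$ are homogeneous polynomials of degrees $d$ and $d-1$. This number is nonnegative exactly when
\[
\bigl(a_i\ge0\text{ and }a_i^2-b_i^2|y|^2\ge0\bigr)\quad\text{or}\quad\bigl(b_i\ge0\text{ and }b_i^2|y|^2-a_i^2\ge0\bigr).
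\]
So for $y\neq0$ we have $F(M_1y/|y|)=F'(y)$, where $F'$ is a function of $4k$ homogeneous PTFs of degree $2d$. Its outer function $f'$ depends only on $f$.

A restriction of $f'$ to a set $J$ is determined by the values of the four-input gates that avoid $J$, and by at most $3|J|$ further bits. Hence $f'$ has width $\kappa=k$. If $f$ is symmetric, it has at most $2^{|J|+1}$ restrictions to the gates that meet $J$, so we may take $\kappa=1$.

Lemma~\ref{lem:dim} compares $\E F(g)$ with $\E F'(g)$. Since $F'$ is invariant under positive scaling, at each later stage we may replace the unit vector in the lemma by a Gaussian vector. The errors decrease at least geometrically from the last stage to the first. For large $C_1$, and including truncation, we get
\[
|\E F'(M_2\cdots M_hg)-\E F(g)|\le\epsilon/10 .
\]
The same reasoning, applied to $\sign(-|y|^2)$, gives $\Pr[M_2\cdots M_hg=0]\le\epsilon/10$.

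\paragraph{The generator.}
Pad $f'$ with unused variables to $k_*\ge4k$ inputs, which preserves its width. Take $G$ from Theorem~\ref{thm:core}, with parameters $n_h$, $k_*$, $2d$, $\kappa$ and $t=\lceil\log(10k_*/\epsilon)\rceil$. Let $W$ be a uniform string of length $\max\{\kappa+k_*^{1-c},C_0d\log n\}$. Read the matrices and the first argument of $G$ from prefixes of this \emph{same} string. Put
\[
y=M_2\cdots M_h\,G(W,v),
\]
and output $M_1y/|y|$, or $0$ if $y=0$.

For all but a $2^{-t}$ fraction of $W$, the map $G(W,\cdot)$ fools $f'$ composed with every tuple of polynomials. This includes the tuple determined by $W$ itself. So replacing $g$ by $G(W,v)$ changes $\E F'(M_2\cdots M_hg)$ by at most $2\cdot2^{-t}$. The same holds for the probability that $y=0$. The total error is at most $\epsilon/5+4\cdot2^{-t}\le\epsilon$. Assuming $c\le1/4$, the seed length is at most $\max\{\kappa,C_0d\log n\}+2k_*^{1-c}$.

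\paragraph{Choosing $k_*$.}
Recall that $\log2n_h=O(d\log(kd/\epsilon))$. For (a), take $A=3+1/\gamma$ and $k_*=\lceil\max\{4k,(2d)^{C'},\epsilon^{-\gamma}\}\rceil$. Regime (I) holds when $C'$ is large in terms of $\gamma$.

For (b), take $A=1$ and $k_*=\lceil\max\{4k,(d\log(1/\epsilon))^{C'd}\}\rceil$. With $Y=k_*^{1/d}$, regime (II) follows from $(d\log(1/\epsilon)\log Y)^{O(1)}\le Y^c$. This holds for a large absolute constant $C'$.
\end{proof}

\appendix
\section{Facts about Noisy Designs}\label{sec:app}

We first treat polynomial phases. The induction lowers the degree by squaring, as in Viola's argument over finite fields \cite{Vio09}. Here the quantity that is squared is a Taylor remainder.

\begin{lemma}\label{lem:phase}
Let $\Gamma=\lceil C\log2n\rceil$, let $R\ge1$ be an integer, and let $X\in\R^n$ be an $(8^{-d},R\Gamma^d)$-noisy design. Let $\psi=Qe^{ip}$, where $p$ is a real polynomial of degree at most $d$ and $Q$ is a complex polynomial of degree at most $R$. Then $|\E\psi(X)-\E\psi(g)|\le2^{-R}\|Q\|_2$.
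\end{lemma}

\begin{proof}
We induct on $d$, for all $R$ at once. For $d=0$ the difference is zero. Let $d\ge1$ and $\|Q\|_2=1$. Write
\[
U_\lambda\psi(z)=\E\psi\bigl(\lambda z+\sqrt{1-\lambda^2}g\bigr)=\sum_j\lambda^j\psi_j(z),
\]
where $\psi_j$ is the degree-$j$ Hermite part of $\psi$. Then $\E\psi(X)=\E U_{1/8}\psi(Z)$ for an $(8^{-(d-1)},R\Gamma^d)$-noisy design $Z$. We have $\E\psi_j(Z)=0$ for $1\le j<R$. So Taylor's theorem in $\lambda$ gives
\[
|\E\psi(X)-\E\psi(g)|\le8^{-R}\sup_{0\le\lambda\le1/8}\E|T_\lambda(Z)|,\qquad T_\lambda=\frac{\partial_\lambda^RU_\lambda\psi}{R!}.
\]
It suffices to show that $\E|T_\lambda(Z)|^2\le16^R$. Under Gaussian measure,
\[
\|T_\lambda\|_2\le\max_{j\ge R}\binom jR\lambda^{j-R}\le(8/7)^{R+1}.
\]

Let $K_\lambda(z,x)$ be the density of $x=\lambda z+\sqrt{1-\lambda^2}g$. Then $T_\lambda(z)=\E_g[H(z,x)\psi(x)]$, where $H=\partial_\lambda^RK_\lambda/(R!K_\lambda)$ is a polynomial of degree at most $2R$. Cauchy's estimate on a circle of radius $1/(C'n)$ about $\lambda$ gives
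\[
|H|\le(C'n)^R\exp\bigl(1+(|z|^2+|g|^2)/(32n)\bigr).
\]
Hence $\|H\|_8\le O(n)^R$ for Gaussian $(z,g)$.

Taking two copies $g,g'$ of the noise, we can write $|T_\lambda(z)|^2=\E_{g,g'}[Q_{g,g'}(z)e^{ip_{g,g'}(z)}]$, where $\deg Q_{g,g'}\le6R$ and
\[
p_{g,g'}(z)=p\bigl(\lambda z+\sqrt{1-\lambda^2}g\bigr)-p\bigl(\lambda z+\sqrt{1-\lambda^2}g'\bigr)
\]
has degree at most $d-1$. By H\"older's inequality and hypercontractivity,
\[
\E_{g,g'}\|Q_{g,g'}\|_2\le(\|H\|_8\|Q\|_8)^2\le2^{\Gamma R}.
\]
The induction hypothesis, with $\Gamma R$ in place of $R$, now gives $\E|T_\lambda(Z)|^2\le(8/7)^{2R+2}+1\le16^R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
By Lemma~\ref{lem:phase}, every phase $e^{ip}$ of degree at most $d$ is fooled with error $\beta=(2dK)^{-C'K}$, where $C'$ is as large as we wish. There are at most $2^K$ leaves, so it suffices to fool each with error $4^{-K}$. A leaf is a conjunction of at most $K$ PTFs $\sign p_j$ or their negations, and we may assume $\|p_j\|_2=1$.

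Put $\eta=4^{-K}/(C''K)$, $\delta=(\eta/d)^d$ and $B=1/\eta$. The functions $e^{-z^2/(2\delta^2)}$ and $e^{-z^2/(2B^2)}$ are averages of characters $e^{i\xi z}$, so their compositions with $p_j$ are fooled with error $\beta$. By Lemma~\ref{lem:poly}(i), $\E e^{-p_j(g)^2/(2\delta^2)}=O(\eta)$. Also $\E[1-e^{-p_j(g)^2/(2B^2)}]\le\eta$. So under both distributions, $|p_j|\in[\delta,B]$ except with probability $O(\eta+\beta)$.

Let $\chi$ be the Fej\'er mean, of order $N=\lceil B/(\delta\eta)\rceil$, of the $4B$-periodic indicator of $[0,2B)$. Then $0\le\chi\le1$, and $|\chi(z)-\sign z|=O(\eta)$ for $\delta\le|z|\le B$. The absolute values of its Fourier coefficients sum to $O(\log N)=O(d^2K)$. Replace each factor of the conjunction by $\chi(p_j)$ or $1-\chi(p_j)$. The product is a combination of degree-$d$ phases, with total weight $O(d^2K)^K$. So the error on the leaf is
\[
O(K(\eta+\beta))+\beta\cdot O(d^2K)^K\le4^{-K},
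\]
when $C''$ and then $C'$ are large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Condition on $\xi$, and subtract $\sigma q^{-1/2}\sum_{e\in E_i}\xi_e$ from coordinate $i$ of both vectors. Both then have independent, centered coordinates, with variances $1-\sigma^2|E_i|/q$. Those of the first vector are Gaussian. Those of the second are
\[
\frac{\sigma_0}{\sqrt q}\sum_{e\in E_i}\xi_e\bigl(|G_e|-\sqrt{2/\pi}\bigr)
\]
plus an independent Gaussian of variance at least $1/2$. Smoothing an indicator by that Gaussian gives a function with bounded third derivative. Lindeberg's replacement argument therefore bounds the total variation distance in one coordinate by $O(q\cdot q^{-3/2})$. Summing over the coordinates proves the first claim.

If the signs are $R$-wise independent and uniform, then the variables $\xi_e|G_e|$ are $R$-wise independent standard Gaussians. So $Y$ is an $R$-design.
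\end{proof}

\end{document}
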